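\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\pto}{\dashrightarrow}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Morse theory for semi-Riemannian geodesics\\ on manifolds with convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact semi-Riemannian manifold of arbitrary signature, with convex boundary and with no imprisoned lightlike geodesic. We bound the number of geodesics joining two points from below by the homology of the loop space. In particular, $M$ is geodesically connected, and any two points are joined by infinitely many geodesics unless $M$ is contractible. If the boundary is strictly convex and no timelike geodesic is imprisoned either, the full Morse relations hold. No splitting, symmetry or global hyperbolicity is assumed, and the boundary may change causal character.
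\end{abstract}

\section*{Introduction}

Consider a connected manifold $M$ of dimension $n=p+q$ and a semi-Riemannian metric $g$ on it, with $p$ positive and $q$ negative directions. The geodesics $\gamma:[0,1]\to M$ from a point $z_0$ to a point $z_1$ are the critical points of the energy
\[
E(\gamma)=\frac12\int_0^1 g(\gamma',\gamma')\,dt .
\]
When $q=0$ and $M$ is compact, with empty or convex boundary, three classical theorems describe them. There is at least one (Hopf and Rinow). There are infinitely many if $M$ is not contractible (Serre \cite{ser51}). Finally, if $z_0$ and $z_1$ are not conjugate, the numbers $c_k$ of geodesics of index $k$ satisfy the Morse relations
\begin{equation}\label{morse}
\sum_k c_k x^k=\sum_k \dim H_k(\Omega M;\F)\,x^k+(1+x)Q(x).
\end{equation}
Here $\Omega M$ is the based loop space, $\F$ is a field, and $Q$ has coefficients in $\N\cup\{\infty\}$; see \cite{mil63}.

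For an indefinite metric all three statements can fail. There are Lorentzian tori which are not geodesically connected \cite[Example 3.2]{san01}. The energy is unbounded on both sides, it need not satisfy the Palais-Smale condition, and its critical points have infinite Morse index. A non-degenerate geodesic does have a finite relative index $i(\gamma)\in\Z$, which can be computed as a Maslov index \cite{pt02,mpp05,am08}, so that (\ref{morse}) still makes sense. The question is under which geometric conditions it holds.

The known answers rely on additional structure; see the surveys \cite{san01,cs08}. In a globally hyperbolic spacetime, causal geodesics are governed by the theorem of Avez and Seifert and by Uhlenbeck's Morse theory \cite{uhl75}. A causal Killing field allows one to eliminate the negative direction, as in \cite{mas94,gp99,cfs08} and most recently in \cite{bc26}; for higher index several Killing fields are used \cite{gps00}. Without symmetries, Benci, Fortunato and Masiello \cite{bfm94} proved geodesic connectedness for a class of orthogonal Lorentzian splittings $X\times\R$. Abbondandolo and Majer \cite{am08} proved (\ref{morse}) for such splittings, assuming that the slabs $X\times\,]-s,s[$ are convex for large $s$. They construct a Morse complex and compute its homology by deforming the metric to a product. In arbitrary signature, geodesic connectedness is known for pseudoconvex disprisoning manifolds under restrictions on the conjugate points (Beem and Parker \cite{bp89}, Costa e Silva and Flores \cite{cf20}). Alexander and Karr \cite{ak17} proved it for null-disprisoning manifolds which carry a suitable proper convex function with a single critical point, and which are therefore contractible.

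We show that the Riemannian picture survives in every signature, under intrinsic conditions.

\begin{main}
Let $(M,g)$ be a compact connected semi-Riemannian manifold with convex boundary, in which no lightlike geodesic is imprisoned. Then any two points of $M$ are joined by a geodesic, and by infinitely many if $M$ is not contractible. For non-conjugate points, the number of geodesics with $|E|\le K(1+\ell)^2$ is at least the dimension of the part of $H_*(\Omega M;\F)$ which is carried by loops of length at most $\ell$, where $K$ is a constant.

If, moreover, the boundary is strictly convex and no timelike geodesic is imprisoned, then the Morse relations (\ref{morse}) hold for every pair of non-conjugate interior points.
\end{main}

Precise statements are in Section \ref{s:main}. Both non-imprisonment conditions hold in every compact subset of a strongly causal spacetime. So the theorem applies to all compact strictly convex regions of such spacetimes, whether their boundary is spacelike, timelike or of mixed type. It also covers spacetimes with closed timelike curves, and metrics of higher index, for which there is no causality theory. The Morse relations of \cite{am08} for compact $X$ are a special case (Remark \ref{am}). We work over a field and do not recover two further features of \cite{am08}: the chain complex over $\Z$, and the extension to non-compact $X$.

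Convexity cannot be dropped, already for plane domains. The tori mentioned above show that the condition on lightlike geodesics cannot be dropped. Some further condition is needed for (\ref{morse}), because the geodesics of a negative definite sphere have non-positive index. We do not know whether the hypotheses of the first part of the theorem imply (\ref{morse}) for one of the two metrics $g$ and $-g$.

The proof is finite dimensional and has three steps. First, non-imprisonment gives an a priori bound on the velocity of a geodesic in terms of its energy, and this bound is stable under perturbations of $g$. We can then compare $E$ with a second functional $E-\lambda D$, where $D$ is a Riemannian energy. This device comes from \cite{am08}, where $D$ involves only the time coordinate. Here it isolates bounded windows of broken geodesics, to which Conley's theory \cite{con78} applies.

Second, we replace the boundary by two faces meeting at a corner, according to the causal character of the normal. The vertices of a broken geodesic are pushed inwards along one face and escape through the other. A discrete maximum principle shows that this creates no spurious critical points.

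Third, since there is no product metric to deform to, we move the end point. When the end point is free, the only critical point is the constant path. The end point map is null-homotopic, and it has a homotopy lifting property with a controlled loss of energy. These facts determine the cohomology of its fibres when causal geodesics are not imprisoned. In general they make this cohomology an approximate module over both the homology and the cohomology of $\Omega M$. We then estimate its dimension by adapting Joseph's proof of Bernstein's inequality for modules over the Weyl algebra, see \cite[Chapter 9]{cou95}. In the Riemannian case, the resulting inequality is the one behind Gromov's estimates on the growth of the number of geodesics \cite{gro78}.

\section{Flows and cohomology: an abstract setting}

We fix a field $\F$. By $H^*$ and $H_c^*$ we denote Alexander-Spanier cohomology with coefficients in $\F$, with arbitrary and with compact supports \cite{bre97}. On spaces of continuous paths in a manifold, $H^*$ agrees with singular cohomology. For locally compact spaces we use the long exact sequence of a closed subset and its complement, the K\"unneth formula for $H^*_c$, and the $H^*$-module structure of $H^*_c$.

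A \emph{partial map} $\tau:X\pto Y$ between locally compact spaces is a proper map from an open subset of $X$ to $Y$. Equivalently, it is a pointed map between the one-point compactifications. It induces $\tau^*:H_c^*(Y)\to H_c^*(X)$, and homotopic partial maps induce the same homomorphism. The next lemma is a version with parameters of the flow-defined maps of Conley's theory \cite{con78,sal85}.

\begin{lem}\label{flow}
Let $\dot x=V(x,s,\omega)$ be a differential equation on a manifold, where $s\in[0,t]$ and $\omega$ ranges in a compact metric space. Assume that $V$ is continuous and locally Lipschitz in $x$. Let $\phi_i,\psi_j$ be finitely many continuous functions of $(x,s,\omega)$, and set
\[
X=\{\phi_i\le 0,\ \psi_j>0\ \ \forall i,j\},\qquad \overline X=\{\phi_i\le 0,\ \psi_j\ge0\ \ \forall i,j\}.
\]
Assume that $\overline X$ is compact, and that each of these functions is strictly decreasing along the solutions near every point of $\overline X$ at which it vanishes. Given $(x,0,\omega)\in X$ and $s\in[0,t]$, let $x(\cdot)$ be the solution starting at $x$. Then $(x,s,\omega)\mapsto (x(s),s,\omega)$, defined when the solution stays in $X$ during $[0,s]$, is a partial map into $X$.
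\end{lem}

\begin{proof}
A solution can leave $X$ only at a time when some $\psi_j$ vanishes, and then it leaves $\overline X$ immediately. Hence the domain is open, by continuous dependence. A limit of solutions lying in $X$ is a solution lying in $\overline X$, along which no $\psi_j$ can vanish before the final time. If its final point is in $X$, the whole solution is in $X$. This proves properness.
\end{proof}

\begin{lem}\label{conley}
In Lemma \ref{flow}, assume that nothing depends on $s$ and $\omega$. Let $E$ be a smooth function such that $dE(V)<0$ on $\overline X$ away from the critical points of $E$, and $V=-\nabla E$ near these points. Assume that the critical points in $\overline X$ are non-degenerate, lie on a single level of $E$, and satisfy $\phi_i<0<\psi_j$ for all $i,j$. Then $\dim H_c^k(X)$ is the number of those of Morse index $k$. In particular, $H_c^*(X)=0$ if there are none.
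\end{lem}

\begin{proof}
The maximal invariant subset of $\overline X$ is the finite set of critical points, and $(\overline X,\overline X\setminus X)$ is an index pair for it. The homotopy type of the quotient does not depend on the index pair \cite{con78,sal85}. So the one-point compactification of $X$ is homotopy equivalent to a wedge of spheres, whose dimensions are the Morse indices.
\end{proof}

\section{The main results}\label{s:main}

Let $(M,g)$ be a smooth compact connected semi-Riemannian manifold with boundary. We attach an exterior collar to obtain a manifold $\hat M$ without boundary, and we extend $g$ to it. Let $\rho:\hat M\to\R$ be a proper smooth function such that $M=\{\rho\le0\}$ and $0$ is a regular value. The boundary is \emph{convex} if
\[
\nabla^2\rho\,(v,v)\ge0\qquad\forall v\in T\partial M,
\]
and \emph{strictly convex} if the inequality is strict for $v\neq0$. This does not depend on $\rho$; see \cite{cap12} for equivalent formulations. A non-constant inextendible geodesic of $\hat M$ is \emph{imprisoned} if it is contained in $M$. Geodesics joining two points are always parametrized on $[0,1]$ and contained in $M$. Two points are \emph{non-conjugate} if they are not conjugate along any of these geodesics.

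We fix a $g$-orthogonal splitting $TM=T^+\oplus T^-$ into a positive and a negative subbundle. Let $\gamma$ be a geodesic whose end points are not conjugate along it, and let $\mathscr H$ be the space of $W^{1,2}_0$ vector fields along $\gamma$. Let $\mathscr V\subset\mathscr H$ be the negative eigenspace of the Hessian of $E$, and let $\mathscr W\subset \mathscr H$ consist of the fields with values in $T^+$. As in \cite{am08}, the \emph{index} of $\gamma$ is
\[
i(\gamma)=\ind(\mathscr V,\mathscr W)=\dim(\mathscr V\cap\mathscr W)-\codim(\mathscr V+\mathscr W).
\]

We also fix a complete Riemannian metric $h$ on $\hat M$, with norm $|\cdot|$ and distance $d$. After rescaling it, $|g(v,w)|\le|v||w|$ on $M$. Let $\pi:\hat M\to M$ be the Lipschitz retraction given by the collar. For $S\subset M$, let $\Omega_S$ be the space of continuous paths $[0,1]\to M$ from $z_0$ to $S$, with the uniform topology. Let $\Omega_S^t$ be the subspace of $t$-Lipschitz paths; it is compact if $S$ is. Similarly, $\mathscr L$ and $\mathscr L^t$ are the spaces of continuous and of $t$-Lipschitz loops in $M$ based at $z_1$. Replacing paths by broken $h$-geodesics and composing with $\pi$, one obtains the following standard fact (cf.\ \cite[\S\S16--17]{mil63}).

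\begin{enumerate}
\item[(L)] Every map of a compact space into $\Omega_{z_1}$ is homotopic to a map into some $\Omega_{z_1}^t$. Two maps of a compact space into $\Omega^t_{z_1}$ which are homotopic in $\Omega_{z_1}$ are homotopic in some $\Omega_{z_1}^{t'}$. The same holds for $\mathscr L$.
\end{enumerate}

Let $\beta_k(\ell)$ be the rank of the map $H_k(\mathscr L^\ell;\F)\to H_k(\mathscr L;\F)$ in singular homology, and set $\beta(\ell)=\sum_k\beta_k(\ell)$. By (L), $\beta_k(\ell)$ increases to $\dim H_k(\Omega M;\F)$. The number $\beta_0(\ell)\ge1$ counts the elements of $\pi_1(M,z_1)$ which are represented by loops of length at most $\ell$.

\begin{thm}\label{A}
Assume that $\partial M$ is convex and that no lightlike geodesic is imprisoned. Then there is a constant $K$ such that the following holds for all $z_0,z_1\in M$.
\begin{enumerate}
\item There is a geodesic from $z_0$ to $z_1$ with $|E|\le K$.
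\item If $M$ is not contractible, $|E|$ is unbounded on the set of geodesics from $z_0$ to $z_1$.
\item If $z_0$ and $z_1$ are non-conjugate, then for every $\ell\ge0$ at least $\beta(\ell)$ geodesics from $z_0$ to $z_1$ satisfy $|E|\le K(1+\ell)^2$.
\end{enumerate}
\end{thm}

For instance, the number of geodesics grows exponentially in $\sqrt{|E|}$ if $\pi_1(M)$ has exponential growth.

\begin{thm}\label{B}
Assume that $\partial M$ is strictly convex and that no lightlike or timelike geodesic is imprisoned. Let $z_0,z_1$ be non-conjugate interior points, let $\kappa$ be a component of $\Omega_{z_1}$, and let $c_k\in\N\cup\{\infty\}$ be the number of geodesics of index $k$ in $\kappa$. Then there are $Q_k\in\N\cup\{\infty\}$ such that
\[
c_k=\dim H_k(\kappa;\F)+Q_k+Q_{k-1}\qquad\forall k\in\Z .
\]
\end{thm}

Summing over $\kappa$ gives (\ref{morse}). If $\partial M$ is empty, the hypotheses force $g$ to be definite and both theorems are classical. So we assume that $\partial M\neq\emptyset$.

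\begin{rem}\label{am}
In \cite{am08} the metric on $X\times\R$ is $\alpha(x,y)-\beta(x,y)\,dy^2$. Convexity means that $y\,\partial_y\alpha\le0$ for $|y|>s_0$, and the end points satisfy $|y|<s_0$. Let $X$ be compact. Multiply $\alpha$ by $e^{-\chi(y)}$, where $\chi=0$ on $[-s_0,s_0]$ and $y\chi'(y)>0$ elsewhere. The connecting geodesics do not change, since for both metrics they lie in $\{|y|\le s_0\}$. Now $M=X\times[-s_0-1,s_0+1]$ has strictly convex boundary. Along causal curves in $M$ the ratio $|y'|/|\gamma'|$ is bounded away from zero, so Theorem \ref{B} applies.
\end{rem}

\section{A priori bounds}

\begin{lem}\label{apriori}
Assume that no lightlike geodesic is imprisoned. Then there are $C\ge1$ and a $C^2$-neighbourhood of $g$ such that, for every metric $\tilde g$ in it, every $\tilde g$-geodesic $\gamma:[0,1]\to M$ satisfies
\begin{equation}\label{bound}
\|\gamma'\|_\infty^2\le C\bigl(1+|E_{\tilde g}(\gamma)|\bigr).
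\end{equation}
If no timelike geodesic is imprisoned either, we may also assume that $E(\gamma)\ge-C$ for every $g$-geodesic $\gamma:[0,1]\to M$.
\end{lem}

\begin{proof}
When parametrized by $h$-arclength, the geodesics define a flow on the unit sphere bundle of $h$. The lightlike vectors form a closed invariant set. If a half-orbit stayed over $M$, its limit set would consist of imprisoned geodesics. Hence every lightlike geodesic starting in $M$ leaves $M$.

If the claim is false, there are $g_j\to g$, $g_j$-geodesics $\gamma_j$ in $M$, and times $t_j$ such that $r_j=|\gamma_j'(t_j)|$ satisfies $r_j^2>j(1+|E_{g_j}(\gamma_j)|)$. Reversing $\gamma_j$ if necessary and passing to a subsequence, we may assume that $t_j\le1/2$ and $\gamma_j'(t_j)/r_j\to v$. Since $g_j(\gamma_j',\gamma_j')=2E_{g_j}(\gamma_j)$, the vector $v$ is lightlike. So $\exp(sv)\notin M$ for some $s>0$. Then $\gamma_j(t_j+s/r_j)\notin M$ for large $j$, a contradiction. For the last claim, apply the same argument to a sequence with $E(\gamma_j)\to-\infty$; now $v$ is lightlike or timelike.
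\end{proof}

We denote by $\nu$ the $g$-gradient of $\rho$, and we set $f=g(\nu,\nu)=d\rho(\nu)$. Then $df(\nu)=2\nabla^2\rho(\nu,\nu)$.

\begin{lem}\label{strict}
Under the hypotheses of Theorem \ref{A}, there is a symmetric tensor $k$ such that $\partial M$ is strictly convex for $g+\epsilon k$, for all small $\epsilon>0$.
\end{lem}

\begin{proof}
Let $\Sigma=\partial M\cap\{f=0\}$. Along an orbit of $\nu$ contained in $\Sigma$ we have $\nabla^2\rho(\nu,\nu)=0$ and $\nu\in T\partial M=\nu^\perp$. Since $\nabla^2\rho$ is semi-definite on $\nu^\perp$, the form $\nabla^2\rho(\nu,\cdot)$ vanishes there, that is, $\nabla_\nu\nu\in\R\nu$. So such an orbit would be an imprisoned lightlike geodesic, up to parametrization. Taking limit sets, we see that the forward orbit of every $z\in\Sigma$ leaves $\Sigma$.

Take a flow box around an arc of this orbit which passes through $z$ and ends outside $\Sigma$. It supports a function whose derivative along $\nu$ is positive at $z$ and is negative only near the far end, away from $\Sigma$. A finite sum $\psi$ of such functions satisfies $d\psi(\nu)>0$ on $\Sigma$. (This is the usual construction of an escape function, as in \cite{dh72}.)

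The derivative at $\epsilon=0$ of the Hessian of $\rho$ for $g+\epsilon k$ is the quadratic form
\[
\delta_k(v)=\tfrac12(\nabla_\nu k)(v,v)-(\nabla_vk)(v,\nu).
\]
It suffices to make it positive definite on $T\partial M$. Near $\Sigma$ write $v=v_0+t\nu$ with $d\psi(v_0)=0$, and let $k_0$ be a tensor such that $k_0(v,v)=|v_0|^2-t^2$ there. On $\Sigma$,
\[
\delta_{e^{s\psi}k_0}(v)=e^{s\psi}\Bigl(\delta_{k_0}(v)+\frac s2\,d\psi(\nu)\bigl(|v_0|^2+t^2\bigr)\Bigr),
\]
and this is positive definite for large $s$. Moreover $\delta_{\rho fh}(v)=\frac12f^2|v|^2$ for $v\in T\partial M$. So $k=e^{s\psi}k_0+s'\rho fh$ works for large $s'$.
\end{proof}

From now on, except in the proof of Theorem \ref{A} itself, we make the following assumption.

\begin{enumerate}
\item[(H)] The boundary is strictly convex, $z_0$ is an interior point, $|g(v,w)|\le2|v||w|$ on $M$, and (\ref{bound}) holds for all metrics in a neighbourhood of $g$.
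\end{enumerate}

We replace $\rho$ by $s'(e^{s\rho}-1)$, with $s$ large and then $s'$ large. Then the collar $\mathscr C=\{|\rho|\le3\}$ does not contain $z_0$, and on $\mathscr C$ we have $d\rho\ne0$ and $\nabla^2\rho>0$ in all directions. In particular $df(\nu)>0$ on $\mathscr C$. Moreover, the restriction of $\rho$ to a non-constant geodesic has no interior local maximum in $\mathscr C$.

Choose $\eta>0$ such that $\eta|f|\le1/2$ on $\{\rho\le3\}$. For $r=\pm1$ we set
\[
u_\pm=\rho\pm\eta f,\qquad B_r=\{u_+\le r,\ u_-\le r\},\qquad \partial_\pm B_r=B_r\cap\{u_\pm=r\},\qquad Z_r=B_r\setminus\partial_-B_r .
\]
The blocks $B_r$ are compact, and their faces $\partial_\pm B_r$ lie in $\{r-1/2\le\rho\le r\}\subset\mathscr C$. Hence $z_0\in B_{-1}\subset M\subset B_1$, and the faces of $B_1$ do not meet $M$. We have $f\ge0$ on $\partial_+B_r$ and $f\le0$ on $\partial_-B_r$. Since $du_\pm(\nu)=f\pm\eta\,df(\nu)$, it follows that
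\begin{equation}\label{faces}
du_+(\nu)>0\ \text{ on }\partial_+B_r,\qquad du_-(\nu)<0\ \text{ on }\partial_-B_r .
\end{equation}

Set $g_\mu=g-\mu h$. We fix $\lambda\in\,]0,1/(4C)]$ so small that for every $\mu\in[0,\lambda]$ the following holds: $g_\mu$ is non-degenerate on $\{\rho\le3\}$ and satisfies (\ref{bound}), the $g_\mu$-Hessian of $\rho$ is positive definite on $\mathscr C$, and the $g_\mu$-gradient $\nu_\mu$ of $\rho$ satisfies (\ref{faces}). Let $D$ be the energy of $h$, so that $E-\mu D$ is the energy of $g_\mu$. For a $g_\mu$-geodesic in $M$, (\ref{bound}) gives $2D\le C(1+|E|)+D/4$. Therefore
\begin{equation}\label{gap}
\lambda D\le\tfrac12\max\{1,|E|\}.
\end{equation}

\section{The finite dimensional setting for the energy functional}

Fix a number $R\ge1$. The integer $N$ is always assumed to be large, depending on $R$ and on the data fixed so far. For nearby points $x,y$ let $\sigma(x,y)=\frac12g(\exp_x^{-1}y,\exp_x^{-1}y)$; this function is symmetric. For $\x=(x_1,\dots,x_N)$ and $x_0=z_0$ we set
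\[
E(\x)=N\sum_{i=1}^N\sigma(x_{i-1},x_i),\qquad D(\x)=\frac N2\sum_{i=1}^Nd(x_{i-1},x_i)^2,\qquad A=E-\lambda D .
\]
These functions are smooth near the compact set
\[
\mathscr K=\{\x\in B_1^{N-1}\times M\mid \lambda D(\x)\le4R^2\},
\]
because there the steps $d(x_{i-1},x_i)$ are $O(N^{-1/2})$. We write $\mathscr K(S)=\mathscr K\cap\{x_N\in S\}$, and
\[
\mathscr G=\bigl\{\x\in\mathscr K\mid\lambda D(\x)\ge\max\{1,|E(\x)|\}\bigr\}.
\]

Define $v_\mu(x,y)\in T_x\hat M$ by $g_\mu(v_\mu(x,y),\cdot)=-\partial_x\bigl(\sigma-\frac\mu2d^2\bigr)(x,y)$. Then $v_0(x,y)=\exp_x^{-1}y$. In coordinates, with $\xi=y-x$ and $\Gamma$ the Christoffel symbols,
\[
g(\exp_x^{-1}y,\cdot)=g(\xi,\cdot)+\tfrac12g(\Gamma(\xi,\xi),\cdot)+O(|\xi|^3),
\]
and the first two terms depend linearly on the metric. Hence, if $\exp^\mu$ is the exponential map of $g_\mu$,
\begin{equation}\label{vmu}
v_\mu(x,y)=(\exp_x^\mu)^{-1}y+O\bigl(d(x,y)^3\bigr).
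\end{equation}
By Taylor's formula and the strict convexity of $\rho$,
\begin{equation}\label{cvx}
\rho(y)\ge\rho(x)+d\rho(v_\mu(x,y))\qquad\text{for $x\in\mathscr C$ and $y$ close to $x$.}
\end{equation}
The partial differential of $E-\mu D$ with respect to $x_i$ is
\begin{equation}\label{diff}
\partial_i(E-\mu D)=-Ng_\mu\bigl(v_\mu(x_i,x_{i-1})+v_\mu(x_i,x_{i+1}),\cdot\bigr),
\end{equation}
where the last vector is omitted for $i=N$.

We consider two problems. The \emph{fixed end problem} is posed on $\mathscr K(z)$, for some $z\in M$. Its moving vertices are $x_1,\dots,x_{N-1}$, each confined to the block $B_1$. The \emph{free end problem} is posed on $\mathscr K(B_{-1})$. It has the additional moving vertex $x_N$, confined to the block $B_{-1}$. Critical points and tangent vectors refer to the moving vertices.

A tangent vector $w$ at $\x$ is \emph{admissible} if $du_+(w_i)<0$ whenever a moving vertex $x_i$ lies on the face $\partial_+$ of its block, and $du_-(w_i)>0$ whenever it lies on the face $\partial_-$. An \emph{outer covector} at $x_i$ has the form $\xi_i=\theta_+du_+-\theta_-du_-$, where $\theta_\pm\ge0$, and $\theta_\pm=0$ unless $x_i$ lies on the face $\partial_\pm$. By (\ref{faces}), $\xi_i(\nu_\mu)>0$ unless $\theta_+=\theta_-=0$.

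\begin{lem}\label{maxpr}
Let $\mu\in[0,\lambda]$, and assume that $\partial_i(E-\mu D)(\x)+\xi_i=0$ for every moving vertex, where the $\xi_i$ are outer covectors. Then all the $\xi_i$ vanish and $\x\notin\mathscr G$. In the fixed end problem all the vertices lie in $M$. In the free end problem $\x=(z_0,\dots,z_0)$.
\end{lem}

\begin{proof}
Let $i$ be the first index at which $\rho(x_i)$ is maximal. Suppose that $x_i$ is a moving vertex and lies in $\mathscr C$. Evaluating the equation on $\nu_\mu$ and using (\ref{diff}), we find $d\rho\bigl(v_\mu(x_i,x_{i-1})+v_\mu(x_i,x_{i+1})\bigr)\ge0$. By (\ref{cvx}), $\rho(x_{i-1})+\rho(x_{i+1})\ge2\rho(x_i)$ if $i<N$, and $\rho(x_{N-1})\ge\rho(x_N)$ if $i=N$. Both contradict the choice of $i$.

In the free end problem we deduce that $\rho<-3$ at all the vertices, so the $\xi_i$ vanish. Then (\ref{diff}) gives successively $x_N=x_{N-1}=\dots=x_0$.

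In the fixed end problem we deduce that all the vertices lie in $M$, so again the $\xi_i$ vanish. Suppose that for arbitrarily large $N$ there are solutions in $\mathscr G$, and let $d_i=d(x_{i-1},x_i)$. Since $\lambda D\geq 1$, the solution is not constant. By (\ref{diff}) and (\ref{vmu}), all the $d_i$ are positive and $|\log(d_{i+1}/d_i)|=O(d_i+d_{i+1})$. As $\sum d_i\le\sqrt{2D}$ is bounded, the $d_i$ are uniformly comparable, so $d_i=O(1/N)$.

Consider the broken $g_\mu$-geodesic which passes through $x_i$ at time $i/N$. Its velocity is bounded, and by (\ref{vmu}) it jumps by $O(N^{-2})$ at each vertex. So a subsequence converges, uniformly together with the velocities, to a geodesic in $M$ of some metric $g_{\mu_\infty}$, $\mu_\infty\in[0,\lambda]$. The values of $E$ and $D$ converge as well. The limit satisfies $\lambda D\ge\max\{1,|E|\}$, contradicting (\ref{gap}).
\end{proof}

A critical point of $E$ in $\mathscr K(z)$ is an unbroken geodesic with vertices in $M$. It lies in $M$, by the convexity of $\rho$ on $\mathscr C$. Conversely, by (\ref{bound}) and (\ref{gap}), every geodesic from $z_0$ to $z$ with $|E|\le R^2$ gives such a critical point. These geodesics form a compact set, which is finite if $z_0$ and $z$ are non-conjugate.

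\begin{lem}\label{gordan}
In both problems, at every $\x$ which is not a critical point of $E$ there is an admissible vector $w$ such that $dE(w)<0$ and, if $\x\in\mathscr G$, also $dA(w)<0$.
\end{lem}

\begin{proof}
Finitely many linear forms are simultaneously negative on some vector, unless a non-trivial combination of them with non-negative coefficients vanishes. So if the claim fails, we have a non-trivial relation $\theta\,dE+\theta'\,dA+\sum\xi_i=0$, with $\theta,\theta'\ge0$, outer covectors $\xi_i$, and $\theta'=0$ if $\x\notin\mathscr G$. By (\ref{faces}), $\theta+\theta'>0$, and we may assume that $\theta+\theta'=1$. Lemma \ref{maxpr} with $\mu=\theta'\lambda$ shows that $\xi_i=0$ and $\x\notin\mathscr G$. Hence $\theta'=0$ and $\x$ is a critical point of $E$.
\end{proof}

\begin{lem}\label{index}
Let $\gamma$ be a geodesic whose end points are not conjugate along it. For $N\ge N_0$, the corresponding critical point of the fixed end problem is non-degenerate and has Morse index $i(\gamma)+q(N-1)$. The number $N_0$ depends only on a bound for $\|\gamma'\|_\infty$, uniformly for metrics close to $g$. In particular $|i(\gamma)|\le nN_0$.
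\end{lem}

\begin{proof}
The space $\mathscr H$ splits, orthogonally for the index form, into the space $\mathscr J$ of broken Jacobi fields and the space $\mathscr H_N$ of fields which vanish at the times $i/N$. The restriction of the index form to $\mathscr J$ is the finite dimensional Hessian, which is therefore non-degenerate. Write $\mathscr J=\mathscr J^+\oplus\mathscr J^-$ with $\mathscr J^+$ positive and $\mathscr J^-$ negative, and let $\mathscr H_N^\pm\subset\mathscr H_N$ consist of the fields with values in $T^\pm$. By the Poincar\'e inequality on intervals of length $1/N$, for large $N$ the index form is uniformly positive on $\mathscr H_N^+$ and uniformly negative on $\mathscr H_N^-$.

Thus $\mathscr P=\mathscr J^+\oplus\mathscr H_N^+$ is a uniformly positive subspace which has a uniformly negative complement. Hence $\mathscr H=\mathscr V\oplus\mathscr P$ and $\ind(\mathscr V,\mathscr P)=0$. The space $\mathscr H_N^+$ has codimension $\dim\mathscr J^+$ in $\mathscr P$ and codimension $p(N-1)$ in $\mathscr W$. So
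\[
i(\gamma)=p(N-1)-\dim\mathscr J^+=\dim\mathscr J^--q(N-1).\qedhere
\]
\end{proof}

A \emph{window} is a pair $I=(a,b)\in[1,R]^2$. For a locally closed set $S\subset M$ we define the locally compact space
\[
U^I(S)=\bigl\{\x\in\mathscr K(S)\ \big|\ x_1,\dots,x_{N-1}\in Z_1,\ \ -a^2<E(\x)\le b^2,\ \ A(\x)>-2a^2\bigr\},
\]
and we set
\[
H^k_I(S)=H_c^{k+q(N-1)}\bigl(U^I(S)\bigr).
\]
Even when the strict inequalities are replaced by weak ones, we have $\lambda D=E-A\le b^2+2a^2\le3R^2$. So the bound on $D$ in the definition of $\mathscr K$ is never attained. Moreover,
\begin{equation}\label{inG}
E(\x)\ge-a^2\ \text{ and }\ A(\x)\le-2a^2\quad\Longrightarrow\quad\x\in\mathscr G,
\end{equation}
because then $\lambda D\ge E+2a^2\ge\max\{1,|E|\}$.

If $I'=(a',b')$ with $a'\le a$ and $b'\ge b$, then $U^{(a',b)}(S)$ is open in $U^I(S)$ and closed in $U^{I'}(S)$. So the identity of this set is a partial map
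\[
\iota:U^I(S)\pto U^{I'}(S).
\]
Finally, we associate a path $\gamma_\x\in\Omega_{x_N}$ to $\x\in\mathscr K$. It is the broken $h$-geodesic through the vertices, parametrized with constant speed and composed with $\pi$. It depends continuously on $\x$, and its Lipschitz constant is at most $\mathrm{Lip}(\pi)\sqrt{2D(\x)}$. If $\x$ comes from a geodesic, $\gamma_\x$ is homotopic to it. The components $\kappa$ of $\Omega_z$ thus decompose $U^I(z)$ into open and closed pieces.

\section{Two pseudo-gradient vector fields}

The first vector field gives the usual Morse theory inside a window. Given $z$, we call a number \emph{regular} if it is not the energy of a geodesic from $z_0$ to $z$. We call $I$ regular if $-a^2$ and $b^2$ are.

\begin{lem}\label{local}
\begin{enumerate}
\item Let $z_0$ and $z$ be non-conjugate. Let $c<c'$ be regular numbers in $[-a^2,b^2]$ with at most one critical level between them. Then the dimension of
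\[
H_c^{k+q(N-1)}\bigl(U^I(z)\cap\{c<E\le c'\}\bigr)
\]
is the number of geodesics of index $k$ with energy in $]c,c'[$. If $I$ is regular, $\dim H_I^k(z)$ is at most the number of geodesics of index $k$ with $|E|\le R^2$. Both statements hold separately in each homotopy class.
\item The space $H^*_I(Z_{-1})$ is one-dimensional and lies in degree $q$. All the maps $\iota^*$ between these spaces are isomorphisms.
\end{enumerate}
\end{lem}

\begin{proof}
In both problems the critical set is compact and avoids $\mathscr G$ and the faces, by Lemma \ref{maxpr}. Lemma \ref{gordan} and a partition of unity give an admissible vector field $V$ such that $V=-\nabla E$ near the critical set, $dE(V)<0$ off this set, and $dA(V)<0$ on $\mathscr G$. By (\ref{inG}), Lemma \ref{conley} applies to the set in (i). The first claim follows from Lemma \ref{index}, and the second from the long exact sequences.

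In the free end problem the only critical point is the constant path. The Hessian there is $N\sum_i g(w_i-w_{i-1},w_i-w_{i-1})$ with $w_0=0$, and it has index $qN$. So Lemma \ref{conley} computes $H_I^*(Z_{-1})$. The complements of $U^{(a',b)}(Z_{-1})$ in $U^{I}(Z_{-1})$ and in $U^{I'}(Z_{-1})$ are defined by the additional conditions $\min\{E,A/2\}\le-a'^2$ and $E>b^2$, respectively. By (\ref{inG}), Lemma \ref{conley} applies to both, and there are no critical points. So they have vanishing $H^*_c$, and $\iota^*$ is an isomorphism.
\end{proof}

The second vector field follows a moving end point. A \emph{path of duration $t$} is a $1$-Lipschitz path $c:[0,t]\to M$. We regard the elements of $\Omega^t_S$ and $\mathscr L^t$ as such paths by rescaling the parameter. We write $\bar c$ for the reversed path and $*$ for concatenation. Set
\[
L=2\sqrt C,\qquad I+t=(a-Lt,\ b+Lt).
\]

\begin{lem}\label{transport}
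Whenever $I$ and $I+t$ are windows, every path $c$ of duration $t$ defines a partial map
\[
\tau_c:U^I(c(0))\pto U^{I+t}(c(t)),
\]
depending continuously on $c$, with the following properties.
\begin{enumerate}
\item $\tau_{c*c'}=\tau_{c'}\circ\tau_c$.
\item If $c$ is constant, or has the form $c_1*c_2*\bar c_1$ with $c_2$ constant, then $\tau_c\simeq\iota$.
\item On the domain of $\tau_c$, the map $\x\mapsto\gamma_{\tau_c\x}$ is homotopic to $\x\mapsto\gamma_\x*c$.
\end{enumerate}
The homotopies preserve the end point and are continuous in all the data. If all the geodesics in $M$ have energy larger than $-a^2$, the same holds with $I+t$ replaced by $(a,b+Lt)$.
\end{lem}

\begin{proof}
We claim that near $\mathscr K$ there is a smooth vector field $V$ which does not move $x_N$, is admissible for the fixed end problems, and satisfies on $\mathscr K$
\[
dE(V)+|\partial_NE|<2L\sqrt{|E|}\ \text{ where }|E|\ge1,\qquad dA(V)+|\partial_NA|<0\ \text{ on }\mathscr G .
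\]
These conditions are open and convex, and they are imposed on closed sets. So it is enough to satisfy them at each point. If $\x$ is not critical for its fixed end problem, we take a large multiple of the vector given by Lemma \ref{gordan}. Otherwise $\x$ comes from a geodesic $\gamma$ and avoids $\mathscr G$ and the faces, and we take $V=0$. Indeed, $\partial_NE=g(\gamma'(1),\cdot)$, so by (\ref{bound}) we have $|\partial_NE|\le2\sqrt{2C|E|}<2L\sqrt{|E|}$ when $|E|\ge1$.

Now let $x_N(s)=c(s)$, and let the other vertices follow $V$. Almost everywhere, $\dot E\le dE(V)+|\partial_NE|$ and $\dot A\le dA(V)+|\partial_NA|$. Consider the functions which define $U^{I+s}(c(s))$:
\[
u_+(x_i)-1,\quad E-(b+Ls)^2;\qquad 1-u_-(x_i),\quad E+(a-Ls)^2,\quad A+2(a-Ls)^2 .
\]
By the properties of $V$ and by (\ref{inG}), they satisfy the hypothesis of Lemma \ref{flow}, the parameter being $c$. This defines $\tau_c$, and (i) is clear.

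If $c$ is constant, $s\mapsto\iota\circ\tau_{c|[0,s]}$ is a homotopy from $\iota$ to $\tau_c$. The path $c_1*c_2*\bar c_1$ is homotopic to a constant through paths of the same duration with the same ends. This proves (ii). The homotopy in (iii) is $s\mapsto\gamma_{\x_s}*c|_{[s,t]}$, where $\x_s=\tau_{c|[0,s]}\x$.

Under the last assumption there are no critical points in $\{E\le-a^2\}$. So we can require in addition that $dE(V)+|\partial_NE|<0$ there, and then $a$ can be kept fixed.
\end{proof}

\section{The Morse inequalities}

Cover $M$ by finitely many small coordinate balls and half-balls $M_1,\dots,M_m$, which we take to be closed. There is a number $\ell_0$ such that, for every $z\in M$ and every $j$, there is a continuous family of paths $c_y$ of duration $\ell_0$ from $y\in M_j$ to $z$. The numbers $m$ and $\ell_0$ depend only on $(M,h)$.

\begin{lem}\label{nonzero}
Let $z\in M$ and $t\ge0$, and assume that $I$ and $I+m(t+2\ell_0)$ are windows. Then, for one of the windows $J=I+j(t+2\ell_0)+\ell_0$ with $0\le j<m$, the map $\iota^*:H^*_{J+t}(z)\to H^*_J(z)$ is not zero.
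\end{lem}

\begin{proof}
Suppose that all these maps vanish, and set $I_j=I+j(t+2\ell_0)$. Let $S$ be a locally closed subset of one of the sets $M_i$. By Lemma \ref{transport}, the map $\iota:U^{I_j}(S)\pto U^{I_{j+1}}(S)$ is homotopic to the composition
\[
U^{I_j}(S)\pto S\times U^{I_j+\ell_0}(z)\overset{1\times\iota}{\pto}S\times U^{I_j+\ell_0+t}(z)\pto U^{I_{j+1}}(S),
\]
where the outer maps are $\x\mapsto(x_N,\tau_{c_{x_N}}\x)$ and $(y,\x)\mapsto\tau_{\bar c_y}\x$. By the K\"unneth formula, it vanishes in cohomology.

If $S'$ is closed in $S$, the sequence $H^*_I(S\setminus S')\to H^*_I(S)\to H^*_I(S')$ is exact and natural with respect to $\iota$. Thus, if $\iota^*$ vanishes for $S'$ on one step and for $S\setminus S'$ on the next, it vanishes for $S$ on the composition of the two steps. Removing $M_1,\dots,M_m$ from $Z_{-1}$ one after the other, we find that $H^*_{I_m}(Z_{-1})\to H^*_{I_0}(Z_{-1})$ is zero. This contradicts Lemma \ref{local} (ii).
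\end{proof}

\begin{prop}\label{count}
There is a constant $K$, depending only on $C$ and $(M,h)$, with the following property. Assume (H), let $z_0$ and $z_1$ be non-conjugate, and let $\mathcal S$ be the set of geodesics joining them with $|E|\le K(1+\ell)^2$. Then:
\begin{enumerate}
\item $\mathcal S$ meets at least $\beta_0(\ell)$ homotopy classes;
\item if $\beta_k(\ell)\neq0$, there are $\gamma,\tilde\gamma\in\mathcal S$ with $i(\gamma)-i(\tilde\gamma)=k$;
\item $\mathcal S$ has at least $\beta(\ell)$ elements.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R=2+Lm(4\ell+2\ell_0)$, and choose $K$ so that $R^2\le K(1+\ell)^2$ for all $\ell$. Apply Lemma \ref{nonzero} with $t=4\ell$ and a generic $I\in[R-1,R]\times[1,2]$. We obtain regular windows $J_i=J+(i-1)\ell$, $1\le i\le5$, such that $\iota^*:H_5\to H_1$ is not zero, where
\[
U_i=U^{J_i}(z_1),\qquad H_i=H_c^*(U_i).
\]
Through the map $\x\mapsto\gamma_\x$, each $H_i$ is a graded module over $\mathscr R=H^*(\Omega_{z_1})$. Choose a homogeneous $w\in H_5$, supported in a single homotopy class $\kappa$, whose image $w_1\in H_1$ is not zero. Fix $\gamma_0\in\kappa$.

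Let $\Gamma$ be a finite polyhedron with a map $\Gamma\to\mathscr L^\ell$; we denote its points and the corresponding loops by $\omega$. Let $\phi:\Gamma\to\Omega_{z_1}$ be the map $\omega\mapsto\gamma_0*\omega$.

\emph{Step 1: if $y\in\mathscr R$ annihilates the subspace $\iota^*H_4\subset H_2$, then $\phi^*y=0$.} Consider the composition
\[
U_1\times\Gamma\overset{\hat\tau}{\pto}U_2\times\Gamma\overset{\iota\times1}{\pto}U_4\times\Gamma\overset{\check\tau}{\pto}U_5,\qquad \hat\tau(\x,\omega)=(\tau_\omega\x,\omega),\quad\check\tau(\x,\omega)=\tau_{\bar\omega}\x .
\]
By Lemma \ref{transport} (i) and (ii), it pulls $w$ back to $w_1\otimes1$. The class $u=(\iota\times1)^*\check\tau^*w$ belongs to $\iota^*H_4\otimes H^*(\Gamma)$, so $(y\otimes1)\,u=0$. Applying $\hat\tau^*$ and Lemma \ref{transport} (iii), we obtain
\[
\tilde y\cdot(w_1\otimes1)=0,
\]
where $\tilde y$ is the pull-back of $y$ by $(\x,\omega)\mapsto\gamma_\x*\omega$. On $\kappa\times\Gamma$, the pull-back of $y$ by concatenation is $1\otimes\phi^*y$ plus terms of positive degree in the first factor. So the part of the above equation whose first factor has the degree of $w_1$ reads $w_1\otimes\phi^*y=0$, up to signs on the homogeneous components. This proves Step 1.

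The map $\omega\mapsto\gamma_0*\omega$ is a homotopy equivalence $\mathscr L\to\Omega_{z_1}$. Let $\Gamma$ consist of $\beta_0(\ell)$ pairwise non-homotopic loops. By Step 1, the characteristic function of each component met by $\phi$ acts non-trivially on $H_2$. If $\beta_k(\ell)\ne0$, a suitable $\Gamma$ shows in the same way that some class of degree $k$ acts non-trivially on $H_2$. So (i) and (ii) follow from Lemma \ref{local} (i).

\emph{Step 2: proof of (iii).} Let $r\le\beta(\ell)$ be an integer. Choose $\Gamma$ and homogeneous classes $e_1,\dots,e_r\in H_*(\Gamma;\F)$, each carried by one component of $\Gamma$, whose images in $H_*(\mathscr L;\F)$ are linearly independent. Choose a subspace $\mathscr Y\subset\mathscr R$ of dimension $r$ on which $\phi^*$ is injective. Let $\tau:U_2\times\Gamma\pto U_3$ be the map $(\x,\omega)\mapsto\tau_\omega\x$. To $(y_1,\dots,y_r)\in\mathscr Y^r$ we associate the map
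\[
\Xi:H_2\otimes H^*(\Gamma)\to H_2,\qquad \Xi(u\otimes\alpha)=\sum_{i}\langle\alpha,e_i\rangle\,u\cdot y_i .
\]
It commutes with left multiplication by $\mathscr R$ on the first factor. We claim that the linear map
\[
\mathscr Y^r\to\mathrm{Hom}(H_3,H_2),\qquad(y_1,\dots,y_r)\mapsto\Xi\circ\tau^*,
\]
is injective. By Lemma \ref{local} (i), this gives $r^2\le\dim H_2\cdot\dim H_3\le(\#\mathcal S)^2$, and (iii) follows.

Suppose that $\Xi\circ\tau^*=0$ and that not all the $y_i$ vanish. After renumbering, $y_1\ne0$ and $e_1$ has maximal degree among the $e_i$ with $y_i\neq0$. Choose $\tilde\alpha\in H^*(\mathscr L)$, of the same degree as $e_1$, whose pull-back $\alpha\in H^*(\Gamma)$ satisfies $\langle\alpha,e_i\rangle=\delta_{1i}$.

On the domain of $\tau$, the map $(\x,\omega)\mapsto\omega\in\mathscr L$ is homotopic to $(\x,\omega)\mapsto\bar\gamma_\x*\gamma_{\tau_\omega\x}$, by Lemma \ref{transport} (iii). The paths $\gamma_\x$ range in a compact subset of $\Omega_{z_1}$, which has the homotopy type of a CW complex \cite{mil59}. So, by the K\"unneth formula, on this domain $\alpha$ is a finite sum $\sum_l y_l'(\gamma_\x)\,y_l''(\gamma_{\tau_\omega\x})$, where $y_l',y_l''\in\mathscr R$ are pulled back by the indicated maps. Hence, for every $v\in H_3$,
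\[
(1\otimes\alpha)\,\tau^*v=\sum_l(y_l'\otimes1)\,\tau^*(y_l''v),
\]
and $\Xi$ annihilates the right-hand side.

Let $v$ be homogeneous. For degree reasons, only the component of $\tau^*v$ in $H_2\otimes H^0(\Gamma)$ contributes to the value of $\Xi$ on the left-hand side. This value is $\pm(\tau_{\omega_1}^*v)\cdot y_1$, where $\omega_1$ is a point of the component which carries $e_1$. Thus $y_1$ annihilates $\tau_{\omega_1}^*H_3$. This space contains $\iota^*H_4$, because $\iota\simeq\tau_{\bar\omega_1}\circ\tau_{\omega_1}$. By Step 1, $\phi^*y_1=0$, so $y_1=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemmas \ref{apriori} and \ref{strict}, there are metrics $g_j\to g$ with strictly convex boundary which satisfy the requirements of (H) with the same constant $C$. By Sard's theorem there are interior points $z_0^j\to z_0$ which are not conjugate to $z_1$ for $g_j$. Let $\mathcal S_j(\ell)$ be the set of $g_j$-geodesics from $z_0^j$ to $z_1$ given by Proposition \ref{count}; the constant $K$ does not depend on $j$. By (\ref{bound}), for fixed $\ell$ every sequence $\gamma_j\in\mathcal S_j(\ell)$ has a subsequence which converges in $C^1$ to a $g$-geodesic in $M$ from $z_0$ to $z_1$, with $|E|\le K(1+\ell)^2$.

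Since $\mathcal S_j(0)\neq\emptyset$, (i) follows. If $z_0$ and $z_1$ are non-conjugate, there are finitely many possible limits. By the implicit function theorem, for large $j$ at most one element of $\mathcal S_j(\ell)$ is close to each of them. This proves (iii).

Suppose now that $|E|<c$ for all the $g$-geodesics from $z_0$ to $z_1$. For every $\ell$, and for $j$ large depending on $\ell$, the energies of the elements of $\mathcal S_j(\ell)$ lie in $[-c,c]$. By (\ref{bound}) and Lemma \ref{index}, the number of their homotopy classes and their indices are then bounded independently of $\ell$. By Proposition \ref{count} (i) and (ii), $\pi_1(M)$ is finite and $H_k(\Omega M;\F)=0$ for all large $k$. This holds for every field $\F$.

Serre's theorem \cite[Chapter IV, Proposition 11]{ser51} states that the loop space of a simply connected finite complex which is not $\F$-acyclic has non-zero $\F$-homology in infinitely many degrees. So the compact universal cover $\tilde M$ is acyclic over every field, hence contractible. Since $1=\chi(\tilde M)=|\pi_1(M)|\,\chi(M)$, we have $M=\tilde M$. This proves (ii).
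\end{proof}

\section{The Morse relations}

We now assume the hypotheses of Theorem \ref{B}, so that (H) holds. We fix $a$ with $a^2>C$ and write $U^b(S)=U^{(a,b)}(S)$. By Lemma \ref{apriori}, we can use Lemma \ref{transport} with $a$ fixed. Set
\[
t(b)=\mathrm{Lip}(\pi)\sqrt{2(b^2+2a^2)/\lambda},\qquad P^b(S)=\Omega_S^{t(b)},\qquad X^b(S)=U^b(M)\times P^b(S).
\]
Then $\gamma_\x\in P^b(S)$ for $\x\in U^b(S)$. The space $P^b(S)$ does not depend on $R$ and $N$.

If $Y$ is one of the families $U(S)$, $X(S)$, $P(S)$, and $b\le b'$, there is a closed inclusion $\iota:Y^b\to Y^{b'}$. Let $r_k(Y;b,b')$ be the rank of $\iota^*$ on $H_c^*$, in degree $k+q(N-1)$ for the first two families and in degree $k$ for the third. By the K\"unneth formula,
\begin{equation}\label{kun}
r_k(X(S);b,b')=\sum_{i+j=k}r_i(U(M);b,b')\;r_j(P(S);b,b').
\end{equation}
When $S=\{z_1\}$, we write $U_\kappa$, $X_\kappa$, $P_\kappa$ for the parts of these families which belong to $\kappa$; for $X$ this refers to the second factor.

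The homotopy fibre of a null-homotopic map is the product of its domain with a loop space. The next lemma is a quantitative version of this fact for the end point map.

\begin{lem}\label{split}
For every $b\ge1$ there is $b^+\ge b$, independent of $R$ and $N$, such that
\[
r_k(U(S);b,b'^+)\le r_k(X(S);b,b')\le r_k(U(S);b^+,b')
\]
whenever $b^+\le b'$ and $b'^+\le R$. The same holds for $U_\kappa$ and $X_\kappa$.
\end{lem}

\begin{proof}
For $b^+\ge b+2Lt(b)$ define
\begin{align*}
\Phi&:U^b(S)\to X^b(S), & \Phi(\x)&=(\x,\gamma_\x),\\
\Psi&:X^b(S)\pto U^{b^+}(S), & \Psi(\x,\omega)&=\iota\,\tau_c\,\x,\quad\text{where } c=\bar\gamma_\x*\omega .
\end{align*}
The map $\Phi$ commutes with the inclusions, and $\Psi\Phi\simeq\iota$ by Lemma \ref{transport} (ii). With $\x_s=\tau_{c|[0,s]}\x$, the homotopy
\[
s\mapsto\bigl(\x_s,\ \gamma_{\x_s}*c|_{[s,2t(b)]}\bigr)
\]
joins $(\x,\gamma_\x*\bar\gamma_\x*\omega)$ to $\Phi\Psi(\x,\omega)$, up to reparametrization of the paths. We then cancel $\gamma_\x*\bar\gamma_\x$. The Lipschitz constants of all the paths involved are bounded in terms of $t(b+2Lt(b))$. So $\Phi\Psi\simeq\iota:X^b(S)\to X^{b^+}(S)$, if $b^+$ is large enough depending only on $b$.

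These maps and homotopies are defined for $S=M$ and preserve the end point. Hence they restrict to partial maps over every locally closed $S$. They also preserve homotopy classes of paths. The inequalities follow by factoring $U^b\to U^{b'^+}$ through $X^b\to X^{b'}$, and $X^b\to X^{b'}$ through $U^{b^+}\to U^{b'}$.
\end{proof}

The following lemma fixes the grading.

\begin{lem}\label{degree}
There is $b_0$ such that $r_q(P(Z_{-1});b,b')\ge1$ for all $b'\ge b\ge b_0$.
\end{lem}

\begin{proof}
Write $B=B_{-1}$, so that $H^*_c(\Omega^t_{Z_{-1}})=H^*(\Omega^t_B,\Omega^t_{\partial_-B})$. It suffices to find a class in $H^q(\Omega_B,\Omega_{\partial_-B})$ whose restriction to $(\Omega^t_B,\Omega^t_{\partial_-B})$ is non-zero for some $t$.

Write $v=v^++v^-$ according to $TM=T^+\oplus T^-$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the metrics $\pm g$ on $T^\pm$. The space of all paths starting at $z_0$ is contractible, so we can trivialize the pull-backs of $T^\pm$ by the end point map. On $\partial_-B$ we have $f\le0$ and $\nu\ne0$, hence $\nu^-\ne0$. Thus $\nu^-$ defines a map $(\Omega_B,\Omega_{\partial_-B})\to(\R^q,\R^q\setminus\{0\})$. Let $\varepsilon$ be the pull-back of the generator of $H^q(\R^q,\R^q\setminus\{0\})$.

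Choose a continuous section $\zeta$ of $T^+$ such that $\|\zeta\|\le1$, $\zeta=0$ near $z_0$, and
\[
\zeta=\nu^+/\max\{\|\nu^+\|,\|\nu^-\|\}\qquad\text{on }\partial B=\partial_+B\cup\partial_-B .
\]
Let $\mathscr D$ be the set of $v\in T_{z_0}M$ such that the geodesic $\gamma_v$ with initial velocity $v$ is defined on $[0,1]$, lies in $M$, and ends in $B$. By convexity, these geodesics lie in $\{\rho\le-1\}$. So the set $O$ of those $v\in\mathscr D$ with $\gamma_v(1)\notin\partial B$ is an open neighbourhood of $0$ in $T_{z_0}M$. With $w=\gamma_v'(1)$, define $F=(F^+,F^-):\mathscr D\to\R^p\times\R^q$ by
\[
F^+(v)=w^++\|w^-\|\,\zeta(\gamma_v(1)),\qquad F^-(v)=-w^- .
\]
The only zero of $F$ is $v=0$, and $F$ has local degree $\pm1$ there.

Let $Y=\{F^+=0\}$ and $Y_0=Y\setminus O$. On $Y$ we have $\|w^+\|\le\|w^-\|$, so $-C\le E(\gamma_v)\le0$. By (\ref{bound}), $Y$ is compact and $v\mapsto\gamma_v$ maps it into some $\Omega^t_B$. If $v\in Y_0$, then $g(\nu,w)=(\rho\circ\gamma_v)'(1)>0$, because otherwise $\rho\circ\gamma_v$ would have an interior maximum in $\mathscr C$. Since $F^+(v)=0$, this inequality reads
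\[
\langle\nu^-,F^-(v)\rangle>\frac{\|w^-\|\,\|\nu^+\|^2}{\max\{\|\nu^+\|,\|\nu^-\|\}}\ge0 .
\]
By the Cauchy-Schwarz inequality, $\|\nu^-\|>\|\nu^+\|$, so $\gamma_v(1)\in\partial_-B$. Thus $(Y,Y_0)$ is mapped into $(\Omega^t_B,\Omega^t_{\partial_-B})$. The same inequality shows that $\nu^-$ and $F^-$ are linearly homotopic as maps $(Y,Y_0)\to(\R^q,\R^q\setminus\{0\})$.

So the pull-back of $\varepsilon$ to $H^q(Y,Y_0)=H_c^q(Y\cap O)$ is the class defined by $F^-$. Multiply it by the class defined by $F^+$ in $H^p(O,O\setminus Y)$, using the cup product
\[
H^p(O,O\setminus Y)\otimes H_c^q(Y\cap O)\to H_c^n(O).
\]
The result is the image of the class defined by $F$ in $H^n(O,O\setminus\{0\})$. It is non-zero, because $F$ has degree $\pm1$. Hence the pull-back of $\varepsilon$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We let $b$ and $b'$ range in an increasing unbounded sequence of numbers larger than $b_0$ and $1$, whose squares are regular for $z_1$. We take $b^+$ in the same sequence.

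Let $b^+\le b'$ and $b'^+\le R$. By Lemma \ref{local} (ii) and Lemma \ref{split}, $r_k(X(Z_{-1});b,b')$ equals $1$ for $k=q$ and $0$ otherwise. By (\ref{kun}) and Lemma \ref{degree}, $r_i(U(M);b,b')$ equals $1$ for $i=0$ and $0$ otherwise. Using (\ref{kun}) and Lemma \ref{split} again, we obtain
\begin{equation}\label{sand}
r_k(U_\kappa;b,b'^+)\le r_k(P_\kappa;b,b')\le r_k(U_\kappa;b^+,b').
\end{equation}
The space $\kappa$ is homotopy equivalent to a CW complex \cite{mil59}. By (L), the inclusions between the compact spaces $P^b_\kappa$ and the inclusions between the finite subcomplexes of this complex factor through each other up to homotopy, provided that the target is large enough. Therefore
\begin{equation}\label{betti}
\sup_b\,\inf_{b'}\,r_k(P_\kappa;b,b')=\dim H_k(\kappa;\F).
\end{equation}

Next, filter $U^b_\kappa$ by regular sublevels of $E$ which separate the critical levels, starting from the empty sublevel $\{E\le-a^2\}$. Each step gives a long exact sequence, whose relative term is computed by Lemma \ref{local} (i). Let $Q_k(b)$ be the sum of the ranks of the connecting homomorphisms from shifted degree $k$ to $k+1$. Let $h_k(b)=r_k(U_\kappa;b,b)$, and let $c_k(b)$ be the number of geodesics of index $k$ in $\kappa$ with $E\le b^2$. Exactness gives, for $b\le b'\le R$,
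\begin{equation}\label{finite}
c_k(b)=h_k(b)+Q_k(b)+Q_{k-1}(b),\qquad0\le h_k(b)-r_k(U_\kappa;b,b')\le Q_k(b')-Q_k(b).
\end{equation}

The integers $h_k(b)$, $Q_k(b)$ and $r_k(U_\kappa;b,b')$ may depend on $R$ and $N$, but they are bounded by the number of geodesics with $E\le b^2$. By a diagonal argument, we find $R_j\to\infty$ and correspondingly large $N_j$ along which each of them is eventually constant. Their limits, which we denote by the same symbols, satisfy (\ref{sand}) and (\ref{finite}) with no restriction involving $R$. By (\ref{sand}) and (\ref{betti}),
\[
\sup_b\,\inf_{b'}\,r_k(U_\kappa;b,b')=\dim H_k(\kappa;\F).
\]
Set $Q_k=\sup_bQ_k(b)$. If $Q_k$ is infinite, then so is $c_k$, and the required identity holds. If $Q_k$ is finite, then by (\ref{finite}) we have $r_k(U_\kappa;b,b')=h_k(b)$ for all large $b$ and all $b'\ge b$. Hence $h_k(b)$ is eventually non-decreasing and tends to $\dim H_k(\kappa;\F)$. Letting $b\to\infty$ in the first formula of (\ref{finite}) concludes the proof.
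\end{proof}

\begin{thebibliography}{99}

\bibitem{am08} A.~Abbondandolo and P.~Majer, \emph{A Morse complex for Lorentzian geodesics}, Asian J. Math. \textbf{12} (2008), 299--320.

\bibitem{ak17} S.~B. Alexander and W.~A. Karr, \emph{Convex functions and geodesic connectedness of space-times}, Differential Geom. Appl. \textbf{54} (2017), 361--384.

\bibitem{bc26} R.~Bartolo and E.~Caponio, \emph{Geodesic connectedness of globally hyperbolic spacetimes with a causal Killing vector field}, arXiv:2611.12207.

\bibitem{bp89} J.~K. Beem and P.~E. Parker, \emph{Pseudoconvexity and geodesic connectedness}, Ann. Mat. Pura Appl. \textbf{155} (1989), 137--142.

\bibitem{bfm94} V.~Benci, D.~Fortunato, and A.~Masiello, \emph{On the geodesic connectedness of Lorentzian manifolds}, Math. Z. \textbf{217} (1994), 73--93.

\bibitem{bre97} G.~E. Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem{cfs08} A.~M. Candela, J.~L. Flores, and M.~S\'anchez, \emph{Global hyperbolicity and Palais-Smale condition for action functionals in stationary spacetimes}, Adv. Math. \textbf{218} (2008), 515--536.

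\bibitem{cs08} A.~M. Candela and M.~S\'anchez, \emph{Geodesics in semi-Riemannian manifolds: geometric properties and variational tools}, in Recent developments in pseudo-Riemannian geometry, Eur. Math. Soc., 2008; arXiv:math/0610144.

\bibitem{cap12} E.~Caponio, \emph{Infinitesimal and local convexity of a hypersurface in a semi-Riemannian manifold}, arXiv:1201.0147.

\bibitem{con78} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem{cf20} I.~P. Costa e Silva and J.~L. Flores, \emph{Geodesic connectedness of affine manifolds}, arXiv:2004.08357.

\bibitem{cou95} S.~C. Coutinho, \emph{A primer of algebraic $D$-modules}, Cambridge Univ. Press, 1995.

\bibitem{dh72} J.~J. Duistermaat and L.~H\"ormander, \emph{Fourier integral operators II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem{gp99} F.~Giannoni and P.~Piccione, \emph{An intrinsic approach to the geodesical connectedness of stationary Lorentzian manifolds}, Comm. Anal. Geom. \textbf{7} (1999), 157--197.

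\bibitem{gps00} F.~Giannoni, P.~Piccione, and R.~Sampalmieri, \emph{On the geodesical connectedness for a class of semi-Riemannian manifolds}, J. Math. Anal. Appl. \textbf{252} (2000), 444--476.

\bibitem{gro78} M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. \textbf{13} (1978), 303--310.

\bibitem{mas94} A.~Masiello, \emph{Variational methods in Lorentzian geometry}, Pitman Research Notes 309, Longman, 1994.

\bibitem{mil59} J.~Milnor, \emph{On spaces having the homotopy type of a CW-complex}, Trans. Amer. Math. Soc. \textbf{90} (1959), 272--280.

\bibitem{mil63} J.~Milnor, \emph{Morse theory}, Princeton Univ. Press, 1963.

\bibitem{mpp05} M.~Musso, J.~Pejsachowicz, and A.~Portaluri, \emph{A Morse index theorem for perturbed geodesics on semi-Riemannian manifolds}, Topol. Methods Nonlinear Anal. \textbf{25} (2005), 69--99.

\bibitem{pt02} P.~Piccione and D.~V. Tausk, \emph{The Morse index theorem in semi-Riemannian geometry}, Topology \textbf{41} (2002), 1123--1159.

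\bibitem{sal85} D.~Salamon, \emph{Connected simple systems and the Conley index of isolated invariant sets}, Trans. Amer. Math. Soc. \textbf{291} (1985), 1--41.

\bibitem{san01} M.~S\'anchez, \emph{Geodesic connectedness of semi-Riemannian manifolds}, Nonlinear Anal. \textbf{47} (2001), 3085--3102.

\bibitem{ser51} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es. Applications}, Ann. of Math. \textbf{54} (1951), 425--505.

\bibitem{uhl75} K.~Uhlenbeck, \emph{A Morse theory for geodesics on a Lorentz manifold}, Topology \textbf{14} (1975), 69--90.

\end{thebibliography}

\end{document}
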